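\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thrm}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{defn}{Definition}
\newtheorem*{ex}{Example}
\newtheorem*{question}{Question}
\DeclareMathOperator{\gr}{gr}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[The structure theorem for Hopf Ore extensions]
{A short proof of the structure theorem \\ for Hopf Ore extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Brown, O'Hagan,
Zhang and Zhuang which describes the Hopf Ore extensions
$T=R[x;\sigma,\delta]$ of a Hopf algebra $R$. The proof needs neither
their hypothesis on the antipode of $x$ nor any hypothesis on $R$. The
same argument recovers their theorem on connected Hopf algebras, and
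removes the noetherian hypothesis from a theorem of Huang.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\subsection{}
Let $R$ be a Hopf algebra over a field $F$. Panov \cite{Pa} determined
when the Hopf structure of $R$ extends to a skew polynomial algebra
$T=R[x;\sigma,\delta]$ in such a way that $x$ is skew primitive. Brown,
O'Hagan, Zhang and Zhuang \cite{BOZZ} allowed the more general coproduct
\begin{equation}\label{HOE}
\Delta(x)=a\otimes x+x\otimes b+v(x\otimes x)+w,
\qquad a,b\in R,\quad v,w\in R\otimes R,
\end{equation}
and made their result the basis of a theory of iterated extensions.
The purpose of this note is to simplify the proof of that result.

\begin{defn}[{\cite[\S2.1]{BOZZ}}]
If $T=R[x;\sigma,\delta]$ is a Hopf algebra which has $R$ as a Hopf
subalgebra and satisfies \eqref{HOE}, then $T$ is called a
\emph{Hopf Ore extension} (HOE) of $R$.
\end{defn}

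\subsection{The structure theorem}\label{main}
We write $w=w'\otimes w''$, suppressing the summation. The remaining
notation is in \S\ref{notation}.

\begin{thrm}
Let $R$ be any Hopf $F$-algebra, and let $T=R[x;\sigma,\delta]$.
\begin{enumerate}
\item Suppose that $T$ is a HOE of $R$, with $\Delta(x)$ as in \eqref{HOE}.
\begin{enumerate}
\item[(a)] The elements $a$ and $b$ are group-like, and $v=0$.
\item[(b)] Replace $x$ by $b^{-1}x-\varepsilon(x)$, and adjust
$\sigma,\delta,a,w$ accordingly. Then $a$ is still group-like, and
\begin{equation}\label{normal}
\varepsilon(x)=0,\qquad \Delta(x)=a\otimes x+x\otimes 1+w.
\end{equation}
Statements {\rm (c)--(f)} refer to these new data.
\item[(c)] $S(x)=-a^{-1}(x+w'S(w''))$.
\item[(d)] For some character $\chi:R\to F$ and all $r\in R$,
\begin{equation}\label{winding}
\sigma(r)=\chi(r_1)r_2=ar_1a^{-1}\chi(r_2).
\end{equation}
In terms of winding automorphisms,
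$\sigma=\tau^{\ell}_{\chi}=\mathrm{ad}(a)\circ\tau^r_{\chi}$.
\item[(e)] For all $r\in R$,
\begin{equation}\label{delta}
\Delta\delta(r)-\delta(r_1)\otimes r_2-ar_1\otimes\delta(r_2)
=w\Delta(r)-\Delta\sigma(r)w.
\end{equation}
\item[(f)] We have
\begin{gather}
w\in R^+\otimes R^+,\qquad
w\otimes 1+(\Delta\otimes\Id)(w)=a\otimes w+(\Id\otimes\Delta)(w),
\label{cocycle}\\
S(w')w''=a^{-1}w'S(w'').\label{antiw}
\end{gather}
\end{enumerate}
\item Conversely, let $a\in G(R)$ and $w\in R\otimes R$, and suppose that
\eqref{winding}, \eqref{delta} and \eqref{cocycle} hold. Then the Hopf
structure of $R$ extends to $T$ so that \eqref{normal} and {\rm (c)} hold.
In particular $T$ is a HOE of $R$. Its antipode is bijective if that of
$R$ is.
\end{enumerate}
\end{thrm}

This is \cite[Theorem 2.4]{BOZZ} with fewer hypotheses. There, all
antipodes are taken to be bijective, part (ii) also assumes
\eqref{antiw}, and part (i) assumes
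\begin{equation}\tag{H}
S(x)=\alpha x+\beta \quad\text{with $\alpha,\beta\in R$ and $\alpha$ a unit.}
\end{equation}
In the version \cite[Theorem 1.2]{BOZZ}, condition (H) is replaced by the
assumption that $R$ is a domain. By (b) and (c), every HOE satisfies (H).
This answers the first question of \cite[\S2.7]{BOZZ}.

\subsection{The method, and earlier proofs}\label{method}
The difficult points are (i)(a) and the existence of the antipode in (ii).

In \cite[\S\S2.2--2.3]{BOZZ}, (i)(a) is obtained by comparing coefficients
in the coassociative law, in two cases, to show that $v$ is a scalar, and
then using (H) to show that this scalar is zero. Huang
\cite[Theorem 1.3]{Hu} reached \eqref{normal} without assuming
\eqref{HOE}, for $R$ noetherian and $R\otimes R$ a domain. Her proof
uses five identities extracted from coassociativity, together with (H),
which she deduces from the bijectivity of the antipode.

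We use instead a single lemma, Lemma \ref{key}. It attaches to
$\Delta(x)$ two elements $y,z\in T$, and shows directly from the Hopf
axioms that they are mutually inverse. This forces $y$ to lie in $R$,
and $v=0$ follows at once. When it is already known that $v=0$ and that
$R\otimes R$ is a domain, $y$ and $z$ are the elements $\alpha$ and
$\alpha^{-1}$ in the proof of \cite[Lemma 2.2]{Hu}, and the formula of
Lemma \ref{key} appears there too. What is new is that their
invertibility can be proved first, in $T$, for arbitrary $R$. The
calculation is of the kind familiar from the fundamental theorem of Hopf
modules \cite[Theorem 1.9.4]{Mon}.

The verification of (ii) is largely left to the reader in \cite{BOZZ},
and \cite{Hu} refers back to \cite{Pa} and \cite{BOZZ} for it. Special
cases are checked by direct calculation in \cite[Theorem 1.3]{Pa} and
\cite[Theorem 1.6]{YWC}. We never have to check that a proposed antipode
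respects the relations of $T$, because Takeuchi's geometric series
(\cite{Ta}, \cite[Lemma 5.2.10]{Mon}) supplies the antipode. The
remaining step, Lemma \ref{bialg}, is Panov's comparison of coefficients
as adapted in \cite{BOZZ}, arranged so as to serve for both directions
of the theorem.

The whole proof is in \S\ref{proof}, and it quotes none of these results.

\subsection{The coproduct of the indeterminate}\label{second}
It is asked in \cite[\S2.1]{BOZZ} whether \eqref{HOE} can always be
arranged by changing the variable. Lemma \ref{key} also gives the
following result, proved in \S\ref{coproduct}.

\begin{thrm}
Let $T=R[x;\sigma,\delta]$ be a Hopf $F$-algebra with Hopf subalgebra
$R$, and suppose that $R\otimes R$ is a domain. Then $T$ is a HOE of $R$
with respect to the variable $y^{-1}x$, for some unit $y$ of $R$.
\end{thrm}

For noetherian $R$ this is due to Huang \cite{Hu}. It implies the theorem
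on connected Hopf algebras \cite[Theorem 1.3]{BOZZ}; see
\S\ref{connected}. Example \ref{example} shows that, with no hypothesis
on $R$, the question has a negative answer in positive characteristic.

\subsection{Notation}\label{notation}
The field $F$ is arbitrary, and $\otimes$ means $\otimes_F$. Coproducts,
counits and antipodes are denoted by $\Delta$, $\varepsilon$ and $S$, and
we use Sweedler's notation $\Delta(t)=t_1\otimes t_2$. Antipodes are not
assumed to be bijective. We write $R^+=\ker\varepsilon|_R$, and $G(R)$ for
the group of group-like elements of $R$. Throughout, $\sigma$ is an
$F$-algebra automorphism of $R$ and $\delta$ is an $F$-linear
$\sigma$-derivation.

\section{Hopf Ore extensions}\label{proof}

\subsection{Skew polynomial algebras}\label{skew}
The algebra $T=R[x;\sigma,\delta]$ is obtained by adjoining $x$ to $R$
with the relations
\begin{equation}\label{rel}
xr=\sigma(r)x+\delta(r)\qquad(r\in R).
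\end{equation}
The powers of $x$ form a basis of $T$ as a left, and as a right,
$R$-module. Coefficients in $T$, $T\otimes T$ and $T\otimes T\otimes T$
are written on the left unless we say otherwise. If $u$ is a unit of $R$
and $c\in R$, then $T$ is also a skew polynomial algebra over $R$ in the
variable $ux+c$, with automorphism $r\mapsto u\sigma(r)u^{-1}$.

Put $V=R+Rx$. For $t\in T$, let $\phi(t)\in R$ be the coefficient of $x$
in $t$, and let $f(t)=\varepsilon\phi(t)\in F$. Thus $\phi$ and $f$
vanish on $R$, and
$$\phi(x)=f(x)=1,\qquad \phi(rt)=r\phi(t),\qquad
f(rt)=\varepsilon(r)f(t)\qquad(r\in R,\ t\in T).$$

\subsection{The key lemma}\label{key}

\begin{lemma}
Let $T$ be a Hopf algebra with Hopf subalgebra $R$, and suppose that
$\Delta(x)\in V\otimes V$. Then $y:=x_1f(x_2)$ is a unit of $R$, and
$$x_1\otimes\phi(x_2)=\Delta(y)(1\otimes y^{-1}).$$
\end{lemma}

\begin{proof}
Note that $y\in V$, and put $z=S(x_1)\phi(x_2)\in T$. If $t=r+sx$ with
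$r,s\in R$, then $t_1\otimes\phi(t_2)=s_1x_1\otimes s_2\phi(x_2)$. Since
$s=\phi(t)$, this gives
\begin{equation}\label{two}
t_1f(t_2)=\phi(t)\,y,\qquad S(t_1)\phi(t_2)=f(t)\,z\qquad(t\in V).
\end{equation}
Applying \eqref{two} to the right tensorands of $\Delta(x)$, we get
\begin{align}
1=\phi(x)&=x_1S(x_2)\phi(x_3)=x_1f(x_2)\,z=yz,\notag\\
1=f(x)&=S(x_1)x_2f(x_3)=S(x_1)\phi(x_2)\,y=zy,\notag\\
\Delta(y)&=x_1\otimes x_2f(x_3)=x_1\otimes\phi(x_2)\,y.\label{Dy}
\end{align}
So $y$ is a unit of $T$, and \eqref{Dy} is the required formula.

It remains to see that $y,z\in R$. Apply $\Id\otimes f$ to \eqref{Dy}.
The left side becomes $\phi(y)y$, by \eqref{two}, and the right side
becomes $x_1f(x_2)f(y)=f(y)y$. Cancelling $y$ shows that $\phi(y)$ is the
scalar $f(y)$, so $y\in Fx+R$. If this scalar were nonzero, $yz$ would
have degree $1+\deg z$ in $x$, contradicting $yz=1$. Hence $y\in R$.
The equation $yz=1$ now says that the unit $y$ annihilates the
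coefficient of $x^n$ in $z$ for every $n>0$. So $z\in R$.
\end{proof}

\subsection{Bialgebra structures}\label{bialg}

\begin{lemma}
Let $a\in G(R)$ and $w\in R\otimes R$. The bialgebra structure of $R$
extends to one on $T$ satisfying \eqref{normal} if and only if
\eqref{winding}, \eqref{delta} and \eqref{cocycle} hold.
\end{lemma}

\begin{proof}
Put $X=a\otimes x+x\otimes 1+w$. By \eqref{rel}, $\Delta$ extends to an
algebra map $T\to T\otimes T$ with $x\mapsto X$ if and only if
$$X\Delta(r)=\Delta\sigma(r)X+\Delta\delta(r)\qquad(r\in R).$$
Only $1\otimes1$, $x\otimes 1$ and $1\otimes x$ occur in this equation.
The coefficients of $1\otimes 1$ give \eqref{delta}, and the other two give
\begin{equation}\label{Dsigma}
\Delta\sigma(r)=\sigma(r_1)\otimes r_2,\qquad
\Delta\sigma(r)=ar_1a^{-1}\otimes\sigma(r_2).
\end{equation}
Applying $\varepsilon\otimes\Id$ to the first of these equations and
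$\Id\otimes\varepsilon$ to the second yields \eqref{winding}, with
$\chi=\varepsilon\sigma$. Conversely, applying $\Delta$ to the two
formulas in \eqref{winding} yields \eqref{Dsigma}. So $\Delta$ extends if
and only if \eqref{winding} and \eqref{delta} hold.

Likewise, $\varepsilon$ extends with $x\mapsto 0$ if and only if
$\varepsilon\delta=0$. This is a consequence of \eqref{delta} and
\eqref{cocycle}: under $\varepsilon\otimes\varepsilon$, the left side of
\eqref{delta} becomes $-\varepsilon\delta(r)$ and the right side becomes $0$.

Suppose that both maps extend. As they are algebra maps, the coalgebra
axioms hold on $T$ if and only if they hold at $x$. Now
\begin{gather*}
(\varepsilon\otimes\Id)(X)=x+(\varepsilon\otimes\Id)(w),\qquad
(\Id\otimes\varepsilon)(X)=x+(\Id\otimes\varepsilon)(w),\\
(\Delta\otimes\Id)(X)-(\Id\otimes\Delta)(X)
=w\otimes1+(\Delta\otimes\Id)(w)-a\otimes w-(\Id\otimes\Delta)(w).
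\end{gather*}
So the axioms are equivalent to \eqref{cocycle}.
\end{proof}

\subsection{The antipode}\label{antipode}

\begin{lemma}
Suppose that $T$ has a bialgebra structure which extends that of $R$ and
satisfies \eqref{normal}, with $a\in G(R)$. Then $T$ has an antipode $S$
extending the antipode $S_R$ of $R$, and
$$S(x)=-a^{-1}(x+w'S(w''))=-a^{-1}x-S(w')w''.$$
If $S_R$ is bijective, so is $S$.
\end{lemma}

\begin{proof}
Let $T_{\le n}=\sum_{i\le n}Rx^i$. By \eqref{normal},
\begin{equation}\label{filt}
\Delta(T_{\le n})\subseteq\sum_{i+j=n}T_{\le i}\otimes T_{\le j}.
\end{equation}
Work in the convolution algebra $\mathrm{Hom}_F(T,T)$, with identity
element $e$. If $\eta$ vanishes on $R=T_{\le0}$, then by \eqref{filt} the
power $\eta^{*m}$ vanishes on $T_{\le n}$ for $m>n$. Hence $e-\eta$ is
invertible, with inverse $\sum_{m\ge0}\eta^{*m}$. Now let $g:T\to T$ be
any linear extension of $S_R$. Both $\Id*g$ and $g*\Id$ agree with $e$ on
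$R$, so both are invertible. Therefore $\Id$ has an inverse $S$, and
$S|_R=S_R$ by uniqueness of inverses in $\mathrm{Hom}_F(R,T)$.

The two formulas for $S(x)$ are the equations $x_1S(x_2)=0$ and
$S(x_1)x_2=0$. They show that, for $r\in R$,
$$S(rx^n)=S(x)^nS_R(r)\equiv u_n\,\sigma^n(S_R(r))\,x^n \pmod{T_{\le n-1}},$$
where $u_n$ is a unit of $R$ independent of $r$. So if $S_R$ is
bijective, then $S$ is bijective on each $T_{\le n}/T_{\le n-1}$, and
hence on $T$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
(i)(a) By \eqref{HOE} and Lemma \ref{key},
$$a\otimes 1+v(x\otimes 1)=x_1\otimes\phi(x_2)
=\Delta(y)(1\otimes y^{-1})\in R\otimes R.$$
Hence $v=0$. Then $y=x_1f(x_2)=a$, so $a$ is a unit and the displayed
equation says that $\Delta(a)=a\otimes a$. The coefficients of
$x\otimes1\otimes1$ in
$(\Delta\otimes\Id)\Delta(x)=(\Id\otimes\Delta)\Delta(x)$ give
$b\otimes b=\Delta(b)$. Finally $b\ne0$, since
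$x_1\varepsilon(x_2)=x\notin R$.

(b) Put $\tilde x=b^{-1}x-\varepsilon(x)$ and $\tilde a=b^{-1}a\in G(R)$.
By (a), $\varepsilon(\tilde x)=0$ and
$$\Delta(\tilde x)=\tilde a\otimes\tilde x+\tilde x\otimes 1
+\bigl((b^{-1}\otimes b^{-1})w+\varepsilon(x)\,\tilde a\otimes1\bigr).$$

(c)--(f) Lemma \ref{bialg} gives \eqref{winding}, \eqref{delta} and
\eqref{cocycle}. Lemma \ref{antipode} gives (c) and \eqref{antiw}.

(ii) Apply Lemma \ref{bialg}, and then Lemma \ref{antipode}. \qed

\section{The coproduct of the indeterminate}\label{coproduct}

\subsection{Proof of Theorem \ref{second}}\label{proofsecond}
\textbf{Step 1:} $\Delta(x)\in V\otimes V$.

The algebra $A=T\otimes R$ is a skew polynomial algebra over
$R\otimes R$, so it is a domain. View $T\otimes T$ as a skew polynomial
algebra over $A$ in the variable $1\otimes x$, and let $m$ be the degree
of $\Delta(x)$. Since $A$ is a domain, the degree of every nonzero element
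of $\sum_nA\Delta(x)^n$ is a multiple of $m$. But
$$1\otimes x=(S(x_1)\otimes1)\Delta(x_2)\in\sum_nA\Delta(x)^n.$$
Hence $m=1$, and $\Delta(x)\in T\otimes V$. Writing coefficients on the
right, we also have
$$x\otimes1=\Delta(x_1)(1\otimes S(x_2))\in\sum_n\Delta(x)^n(R\otimes T),$$
and the same argument gives $\Delta(x)\in V\otimes T$. This proves Step 1.

\textbf{Step 2:} If $\Delta(x)\in V\otimes V$, and $y$ is as in Lemma
\ref{key}, then $\tilde x=y^{-1}x$ satisfies \eqref{HOE}. (This step needs
no hypothesis on $R$.)

By Lemma \ref{key}, $\Delta(x)\in\Delta(y)(1\otimes\tilde x)+V\otimes R$.
Multiplying on the left by $\Delta(y^{-1})$ gives
$$\Delta(\tilde x)=1\otimes\tilde x+s(\tilde x\otimes1)+w$$
for some $s,w\in R\otimes R$. The coefficients of
$1\otimes\tilde x\otimes1$ in the coassociative law for $\tilde x$ give
$(\Delta\otimes\Id)(s)=1\otimes s$. Applying
$\Id\otimes\varepsilon\otimes\Id$, we find that $s=1\otimes b$ for some
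$b\in R$. Thus
\begin{equation}\label{last}
\Delta(\tilde x)=1\otimes\tilde x+\tilde x\otimes b+w,
\end{equation}
as required. \qed

\subsection{Connected Hopf algebras}\label{connected}
A Hopf algebra is \emph{connected} if its coradical is the base field. We
quote two results. First, the coradical of a coalgebra is contained in
the initial term of any coalgebra filtration \cite[Lemma 5.3.4]{Mon}.
Second, a connected Hopf algebra over an algebraically closed field of
characteristic $0$ is a domain \cite[Theorem 6.6]{Zh}.

\begin{cor}[{\cite[Theorem 1.3]{BOZZ}}]
Let $F$ be algebraically closed of characteristic $0$, and let
$T=R[x;\sigma,\delta]$ be a Hopf algebra in which $R$ is a connected Hopf
subalgebra. Then $\Delta(x)\in 1\otimes x+x\otimes1+R\otimes R$. Hence
Theorem {\rm\ref{main}(i)} applies with $a=1$, and $T$ is connected.
\end{cor}

\begin{proof}
Let $\gr R$ be the graded Hopf algebra associated with the coradical
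filtration of $R$. As in \cite[\S2.8]{BOZZ}, both $R\otimes R$ and
$\gr R$ have coalgebra filtrations starting with $F$, so they are
connected, and hence are domains. Thus \S\ref{proofsecond} applies. Since
$\gr R$ is a domain with $F$ in degree $0$, the unit $y$ is a scalar. In
\eqref{last} we have $b\in G(R)=\{1\}$ by Theorem \ref{main}(i)(a), so
$\Delta(x)$ has the stated form. By \eqref{filt}, the coradical of $T$
lies in $R$, and so equals $F$.
\end{proof}

\subsection{An extension which is not a HOE}\label{example}
The hypothesis on $R$ in Theorem \ref{second} cannot simply be omitted.

\begin{ex}
Let $F$ have characteristic $p>0$, and let $R=F[t]/(t^p)$ with $t$
primitive. On the commutative algebra $T=R[x]$, set
$$\Delta(x)=x\otimes1+1\otimes x+t\otimes x^p,\qquad \varepsilon(x)=0,
\qquad S(x)=-x+tx^p.$$
Since $t^p=0$, the element $x^p$ is primitive, and the Hopf axioms follow
by substitution. (This is the coordinate ring of a semidirect product
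$\mathbb{G}_a\rtimes\alpha_p$.)

Suppose that $T$ were a HOE of $R$ with respect to some variable
$\tilde x=g(t,x)$. By Theorem \ref{main}(i), we may assume that
$\tilde x$ satisfies \eqref{normal} with $w\in R^+\otimes R^+$. Let
$\pi:T\to T/tT=F[x]$ be the quotient map. Computing
$(\pi\otimes\Id)\Delta(\tilde x)$ in two ways gives
$$g(1\otimes t,\;x\otimes1+1\otimes x)
=1\otimes g(t,x)+\pi(\tilde x)\otimes1.$$
Setting $x=0$ in the second tensorand, we obtain
$\tilde x=g(t,0)+\pi(\tilde x)$. As $\pi(\tilde x)$ generates $F[x]$, it
has degree $1$. So $\tilde x\in\lambda x+R$ for a nonzero scalar
$\lambda$. But then $\Delta(\tilde x)$ involves $\lambda t\otimes x^p$,
contradicting \eqref{normal}.
\end{ex}

We do not settle the following cases of the question in
\cite[\S2.1]{BOZZ}.

\begin{question}
Let $T=R[x;\sigma,\delta]$ be a Hopf algebra with Hopf subalgebra $R$. If
$R$ is a domain, or if $F$ has characteristic $0$, must $T$ be a HOE of
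$R$ with respect to some variable?
\end{question}

\begin{thebibliography}{BOZZ}

\bibitem[BOZZ]{BOZZ} K.A. Brown, S. O'Hagan, J.J. Zhang and G. Zhuang,
\emph{Connected Hopf algebras and iterated Ore extensions}, J. Pure Appl.
Algebra \textbf{219} (2015), 2405--2433; arXiv:1308.1998.

\bibitem[Hu]{Hu} H. Huang, \emph{Hopf Ore extensions}, Algebr. Represent.
Theory \textbf{23} (2020), 1477--1486; arXiv:1902.02237.

\bibitem[Mon]{Mon} S. Montgomery, \emph{Hopf Algebras and Their Actions on
Rings}, CBMS Regional Conference Series in Mathematics 82, Amer. Math.
Soc., Providence, RI, 1993.

\bibitem[Pa]{Pa} A.N. Panov, \emph{Ore extensions of Hopf algebras}, Math.
Notes \textbf{74} (2003), 401--410.

\bibitem[Ta]{Ta} M. Takeuchi, \emph{Free Hopf algebras generated by
coalgebras}, J. Math. Soc. Japan \textbf{23} (1971), 561--582.

\bibitem[YWC]{YWC} L. You, Z. Wang and H.-X. Chen, \emph{Generalized
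Hopf-Ore extensions}, J. Algebra \textbf{508} (2018), 390--417;
arXiv:1312.0178.

\bibitem[Zh]{Zh} G. Zhuang, \emph{Properties of pointed and connected Hopf
algebras of finite Gelfand-Kirillov dimension}, J. London Math. Soc. (2)
\textbf{87} (2013), 877--898.

\end{thebibliography}

\end{document}
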